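# A short proof of the limit theorem for covariate-adjusted response-adaptive designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Hu, Cheung and Chan proved consistency, iterated-logarithm rates and asymptotic normality for covariate-adjusted response-adaptive designs. We prove their theorem in full, using no central limit theorem except the one for i.i.d. vectors. Up to a negligible error, the centred allocation counts and the scaled estimation error have exactly the law of an i.i.d. sum. The factor 2 in the limiting covariance $\Sigma_1+2\Sigma_2$ is the second moment of an exponential variable.

## 1. The theorem

Vectors are columns, $(a,b)$ denotes stacking, and $|\cdot|$ is the Euclidean norm. All functions are measurable.

The model is that of [1]. Subject $m$ has a covariate $\xi_m$ and potential responses $Y_m=(Y_{m,1},\dots,Y_{m,K})$. Its assignment $X_m$ is one of the unit vectors $e_1,\dots,e_K$ of $\mathbb R^K$. The pairs $(Y_m,\xi_m)$ are identically distributed, and each is independent of the history
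$$\mathcal F_{m-1}=\sigma(X_j,Y_j,\xi_j:j<m).$$

The true parameter $\theta$ is an interior point of $\Theta\subset\mathbb R^{Kd}$. The first $n_0$ subjects are assigned by a start-up randomization. For $m\ge n_0$ there is an $\mathcal F_m$-measurable estimate $\hat\theta_m\in\Theta$. Later subjects are assigned by the rule
$$\mathbb P(X_m=e_k\mid \mathcal F_{m-1},\xi_m,Y_m)=\pi_k(\hat\theta_{m-1},\xi_m),\qquad m>n_0,\tag{1}$$
where $\pi(t,x)$ is a given probability vector.

For given $\mathbb R^d$-valued functions $h_k$, put $H_{m,k}=h_k(Y_{m,k},\xi_m)$, and define
$$N_n=\sum_{m=1}^nX_m,\qquad T_n=\sum_{m=1}^n(X_{m,k}H_{m,k})_{k\le K},\qquad g(t)=\mathbb E\,\pi(t,\xi_1),\qquad v=g(\theta).$$

We make two assumptions.

**(A)** For every $x$, the map $\pi(\cdot,x)$ is continuous at $\theta$. The map $g$ is differentiable at $\theta$, with $K\times Kd$ derivative matrix $D$.

**(B)** For every $k$, $\mathbb E[H_{1,k}\mid\xi_1]=0$ and $\mathbb E|H_{1,k}|^2<\infty$. Moreover,
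$$\hat\theta_n-\theta=T_n/n+o(b_n)\quad\text{a.s.},\qquad\text{where } b_n=|T_n|/n+n^{-1/2}.\tag{2}$$

Let
$$V_k=\mathbb E\big[\pi_k(\theta,\xi_1)H_{1,k}H_{1,k}^\top\big],\qquad V=\operatorname{diag}(V_1,\dots,V_K),$$
$$\Sigma_1=\operatorname{diag}(v)-vv^\top,\qquad \Sigma_2=DVD^\top .$$

**Theorem.** *Under (A) and (B) the following hold.*

(i) *For all $k$ and $x$, $\ \mathbb P(X_{n,k}=1)\to v_k$ and $\mathbb P(X_{n,k}=1\mid\mathcal F_{n-1},\xi_n=x)\to\pi_k(\theta,x)$ a.s.*

(ii) *Both $N_n/n-v$ and $\hat\theta_n-\theta$ are $O\big(\sqrt{(\log\log n)/n}\big)$ a.s.*

(iii) *Jointly,*
$$\sqrt n\begin{pmatrix}N_n/n-v\\ \hat\theta_n-\theta\end{pmatrix}\ \xrightarrow{d}\ \mathcal N\left(0,\begin{pmatrix}\Sigma_1+2\Sigma_2&DV\\ VD^\top&V\end{pmatrix}\right).$$

This contains the main result of [1], Theorem 2.1. The condition imposed there on $\pi$ implies (A). The expansion (2.4) assumed there is $\hat\theta_{n,k}-\theta_k=n^{-1}T_{n,k}(1+o(1))+o(n^{-1/2})$ a.s., which implies (2). The conclusions (2.5)–(2.7) there are (i), (ii) and the two marginals of (iii).

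## 2. Previous work and what is new

### Known proofs

The theorem is due to Zhang, Hu, Cheung and Chan [1]. Theirs is the simplest earlier proof I know that covers its full generality. It invokes the martingale law of the iterated logarithm. It then approximates $N_n-nv$ by a martingale array with harmonic weights $\sum_{i=m}^n1/i$ and applies the martingale central limit theorem [2].

Related later results are as follows.

- Zhang and Hu [3] treat a larger family of designs, with two treatments and twice differentiable $\pi$. They use the functional martingale central limit theorem.
- Baldi Antognini and Zagoraiou [4] give a general method for almost sure convergence of allocation proportions.
- Baldi Antognini, Frieri and Zagoraiou [5, Theorem 4.2] obtain a covariance of the same form for nonparametric designs. They have no covariates and assume $2+\varepsilon$ moments.
- Fang and Ma [6] analyse designs that also balance covariates, using Poisson equations and martingales.

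The same factor 2 occurs for products of partial sums [7], where it has also been derived from invariance principles [8, 9].

### The new proof

Since $\hat\theta_m-\theta$ is nearly the running mean $T_m/m$, the count $N_n$ contains the sum $\sum_m T_m/m$. This sum is what leads the earlier proofs to triangular arrays or functional limit theorems.

We first make the increments of $T_m$ i.i.d. by a coupling. We then multiply each running mean by an independent exponential variable. Both changes are negligible, and the resulting sum has *exactly* the law of an i.i.d. sum (Lemma 1).

We keep the elementary decomposition (5) below from [1]. The rest compares as follows.

| Needed in [1] | Used here |
|---|---|
| Central limit theorem for martingale arrays | Central limit theorem for i.i.d. vectors |
| A Lindeberg condition with weights as large as $\log n$ (left to the reader there) | Not needed |
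| Limits of conditional covariance matrices | One $L^2$ coupling estimate |
| Asymptotics of $\sum_{l,m\le n}(l\wedge m)/(lm)$ | $\mathbb E\eta^2=2$ for a standard exponential $\eta$ |
| Martingale law of the iterated logarithm with unbounded increments | A short direct bound (Lemma 2) |

Beyond basic facts such as dominated convergence and Slutsky's lemma, we use three results:

- the strong law of large numbers for integrable i.i.d. variables;
- the central limit theorem for square-integrable i.i.d. vectors;
- the almost sure boundedness of a nonnegative supermartingale.

As by-products, the convergence in (iii) is joint, and three hypotheses of [1] are not used. These are boundedness of $\Theta$, positivity of $\pi$, and a remainder $o(|t-\theta|^{1+\delta})$ in the expansion of $g$. The contribution claimed is the proof, not these small extensions.

### Sources of the ingredients

Lemma 1 follows from Rényi's representation of exponential order statistics [10]. Its use here is akin to Hájek's replacement of rank scores by i.i.d. variables [11]. I know of no earlier use of it for adaptive designs.

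Coupling through common uniform variables is standard; Li and Owen [12] use it for batched experiments. The Taylor remainder in Step 3 is handled as in [8, 9]. Lemma 2 combines a variant of the supermartingale of Bercu and Touati [13, Lemma B.1] with the method of mixtures [14]. All of these ingredients are proved below.

## 3. Two lemmas

**Lemma 1 (running means with exponential weights).** *Let $\zeta_1,\dots,\zeta_n$ be i.i.d. random vectors with partial sums $S_m$. Let $\eta_1,\dots,\eta_n$ be i.i.d. exponential variables of mean 1, independent of the $\zeta$'s. Then*
$$\Big(S_n,\ \sum_{m=1}^n\eta_m\frac{S_m}m\Big)\ \overset d=\ \sum_{m=1}^n(\zeta_m,\ \eta_m\zeta_m).$$

*Proof.* The left side equals $\sum_j(\zeta_j,L_j\zeta_j)$, where $L_j=\sum_{m=j}^n\eta_m/m$. The linear map $\eta\mapsto L$ sends $(0,\infty)^n$ onto $\{l_1>\dots>l_n>0\}$. It has determinant $1/n!$ and preserves the sum of the coordinates. So $L$ has density $n!\,e^{-\sum l_j}$ on that set.

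This is also the density of $(\eta_{\tau(j)})_{j\le n}$, where $\tau$ is the permutation that sorts the $\eta$'s in decreasing order. Given $\eta$, the sequence $(\zeta_{\tau(j)})_j$ has the law of $(\zeta_j)_j$. Hence $(L_j,\zeta_j)_j\overset d=(\eta_{\tau(j)},\zeta_{\tau(j)})_j$, and
$$\sum_j(\zeta_j,L_j\zeta_j)\ \overset d=\ \sum_j(\zeta_{\tau(j)},\eta_{\tau(j)}\zeta_{\tau(j)})=\sum_m(\zeta_m,\eta_m\zeta_m).\qquad\square$$

**Lemma 2.** *Let $S_n=\sum_{m\le n}d_m$, where the $d_m$ are vector martingale differences for a filtration $(\mathcal G_m)$. Suppose $|d_m|\le W_m$, where the $W_m$ are adapted and identically distributed, $W_m$ is independent of $\mathcal G_{m-1}$, and $c=\mathbb EW_1^2<\infty$. Then $S_n=O(\sqrt{n\log\log n})$ a.s.*

*Proof.* By taking coordinates and changing signs, it suffices to bound a real $S_n$ from above. For real $x$ we have $e^{x-x^2}\le1+x+x^2$, because
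$$(1+x+x^2)e^{x^2-x}\ge(1+x+x^2)(1-x+x^2)=1+x^2+x^4\ge1.$$
Therefore
$$\mathbb E\big[e^{\lambda d_m-\lambda^2W_m^2}\mid\mathcal G_{m-1}\big]\le1+c\lambda^2\le e^{c\lambda^2}.$$
With $Q_n=\sum_{m\le n}(W_m^2+c)$, it follows that
$$\sum_{j\ge1}j^{-2}\exp\big(2^{-j}S_n-4^{-j}Q_n\big)$$
is a nonnegative supermartingale. It is thus bounded by $e^C$ for some a.s. finite $C$. So
$$S_n\le2^{-j}Q_n+2^j(C+2\log j)\qquad\text{for all }j,n\ge1.$$
The strong law gives $Q_n=O(n)$. For large $n$ choose $j$ with $2^j\le\sqrt{n/\log\log n}<2^{j+1}$. Both terms are then $O(\sqrt{n\log\log n})$. $\square$

## 4. Proof of the theorem

### Set-up

The hypotheses and conclusions depend only on the law of the trial, so we may choose how to implement (1). Let $U_1,U_2,\dots$ be i.i.d. uniform on $[0,1)$, independent of the subjects and the start-up assignments. Split $[0,1)$ into consecutive intervals of lengths $\pi_1(t,\xi_m),\dots,\pi_K(t,\xi_m)$. Let $X_m(t)=e_k$ when $U_m$ lies in the $k$th interval. For $m>n_0$, assign $X_m=X_m(\hat\theta_{m-1})$.

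To dispose of the start-up, set $\hat\theta_m=\theta$ for $0\le m<n_0$. In the sums $N_n$ and $T_n$ only, replace the first $n_0$ assignments by $X_m(\theta)$. This changes the sums by $O(1)$ a.s., which affects neither (2) nor the conclusions.

Put
$$Z_m(t)=(X_{m,k}(t)H_{m,k})_{k\le K},\qquad \Delta_m(t)=\big(X_m(t)-g(t),\ Z_m(t)\big).$$
By (B),
$$\mathbb E[Z_m(t)\mid\xi_m,U_m]=0.\tag{3}$$
So for each $t$, the vector $\Delta_m(t)$ is centred. It is bounded in norm by $W_m=2+\sum_k|H_{m,k}|$. It is also a function of $(Y_m,\xi_m,U_m)$, a triple independent of $\mathcal G_{m-1}=\sigma(\mathcal F_{m-1},U_1,\dots,U_{m-1})$. Hence both
$$(M_n,T_n):=\sum_{m=1}^n\Delta_m(\hat\theta_{m-1})\qquad\text{and}\qquad(M_n^*,T_n^*):=\sum_{m=1}^n\Delta_m(\theta)\tag{4}$$
are $(\mathcal G_n)$-martingales with second moments $O(n)$. The second has i.i.d. increments. By definition,
$$N_n-nv=M_n+\sum_{m=0}^{n-1}\big(g(\hat\theta_m)-v\big).\tag{5}$$

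### Step 1. Almost sure rates

Lemma 2 gives $(M_n,T_n)=O(\sqrt{n\log\log n})$ a.s. By (2), $\hat\theta_n-\theta=O(\sqrt{(\log\log n)/n})$ a.s. By (A), $g(\hat\theta_n)-v$ obeys the same bound. Summing in (5) proves (ii).

In particular $\hat\theta_n\to\theta$ a.s. Thus $\pi_k(\hat\theta_{n-1},x)\to\pi_k(\theta,x)$ a.s., and $\mathbb Eg_k(\hat\theta_{n-1})\to v_k$ by bounded convergence. By (1), this is (i).

### Step 2. The two martingales are close

Let $\rho(t)=\mathbb E|\Delta_1(t)-\Delta_1(\theta)|^2$, so that $\rho\le4\mathbb EW_1^2$. Almost surely, $U_1$ is not an endpoint of the intervals defining $X_1(\theta)$. In that case (A) gives $X_1(t)=X_1(\theta)$ for all $t$ close enough to $\theta$. Also $g(t)\to v$. By dominated convergence, $\rho(t)\to0$ as $t\to\theta$, and hence $\mathbb E\rho(\hat\theta_m)\to0$.

Martingale increments are orthogonal, so
$$\mathbb E\big|(M_n,T_n)-(M_n^*,T_n^*)\big|^2=\sum_{m=0}^{n-1}\mathbb E\rho(\hat\theta_m)=o(n).\tag{6}$$

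### Step 3. Insert exponential weights

Let $\eta_1,\eta_2,\dots$ be i.i.d. exponential variables of mean 1, independent of everything else. With $r_m=g(\hat\theta_m)-v-DT_m/m$, we have
$$g(\hat\theta_m)-v=\eta_m\frac{DT_m^*}m+(1-\eta_m)\frac{DT_m^*}m+\frac{D(T_m-T_m^*)}m+r_m.$$
Summed over $1\le m\le n$, each of the last three terms is $o_P(\sqrt n)$:

- The vectors $(1-\eta_m)DT_m^*/m$ are orthogonal, with second moments $O(1/m)$. Their sum has second moment $O(\log n)$.
- By (6), $\sum_{m\le n}\mathbb E|T_m-T_m^*|/m=\sum_{m\le n}o(m^{-1/2})=o(\sqrt n)$.
- By (A), (2) and $\hat\theta_m\to\theta$, we have $r_m=o(b_m)$ a.s. Since $\sum_m b_m=\infty$, it follows that $\sum_{m\le n}r_m=o(\sum_{m\le n}b_m)$ a.s. Finally $\sum_{m\le n}b_m=O_P(\sqrt n)$, because $\mathbb Eb_m=O(m^{-1/2})$.

The same bound on $\mathbb Eb_n$ shows that the remainder in (2) is $o_P(n^{-1/2})$. Since $g$ is bounded, shifting the range of summation in (5) to $1\le m\le n$ costs $O(1)$. So (2), (5) and (6) give
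$$\big(N_n-nv,\ n(\hat\theta_n-\theta)\big)=\Big(M_n^*+D\sum_{m=1}^n\eta_m\frac{T_m^*}m,\ \ T_n^*\Big)+o_P(\sqrt n).\tag{7}$$

### Step 4. Apply the classical central limit theorem

By Lemma 1 with $\zeta_m=\Delta_m(\theta)$, the leading term in (7) has exactly the law of the i.i.d. sum
$$\sum_{m=1}^n\big(X_m(\theta)-v+\eta_mDZ_m(\theta),\ \ Z_m(\theta)\big).\tag{8}$$

Given $(Y_1,\xi_1)$, the vector $X_1(\theta)$ equals $e_k$ with probability $\pi_k(\theta,\xi_1)$. So $X_1(\theta)$ has covariance $\Sigma_1$, and $Z_1(\theta)$ has covariance $V$. The two are uncorrelated by (3). Since $\mathbb E\eta_1=1$ and $\mathbb E\eta_1^2=2$, each summand in (8) has mean zero and covariance
$$\begin{pmatrix}\Sigma_1+2DVD^\top&DV\\ VD^\top&V\end{pmatrix}.$$
The i.i.d. central limit theorem and Slutsky's lemma prove (iii). $\blacksquare$

## 5. Allocation at a fixed covariate value

The companion result [1, Theorem 2.2] follows from the same proof. Fix $x$ with $p=\mathbb P(\xi_1=x)>0$, and put
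$$q=\pi(\theta,x),\qquad N_n(x)=\sum_{m\le n}\mathbf 1\{\xi_m=x\},\qquad N_{n|x}=\sum_{m\le n}X_m\mathbf 1\{\xi_m=x\}.$$
As in [1], let $\pi(\cdot,x)$ be differentiable at $\theta$, and call its derivative $D_x$.

**Corollary.** *Under (A) and (B), $N_{n|x}/N_n(x)-q=O(\sqrt{(\log\log n)/n})$ a.s., and*
$$\sqrt{N_n(x)}\,\Big(\frac{N_{n|x}}{N_n(x)}-q\Big)\xrightarrow d\mathcal N\big(0,\ \operatorname{diag}(q)-qq^\top+2pD_xVD_x^\top\big).$$

*Proof.* The proofs of (ii) and (iii) use only two properties of the vector being counted in $N_n$. It is a bounded function of $(X_m(t),\xi_m)$, and its mean is differentiable at $\theta$. Its particular form enters only through its covariance at $\theta$.

So in the first block of $\Delta_m(t)$, replace $X_m(t)$ by $(X_m(t)-q)\mathbf 1\{\xi_m=x\}$, and replace $g(t)$ by the new mean $p(\pi(t,x)-q)$. Keep the second block, and replace 2 by 4 in $W_m$. Then $N_n$, $v$, $D$ and $\Sigma_1$ become, respectively,
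$$N_{n|x}-N_n(x)q,\qquad 0,\qquad pD_x,\qquad p(\operatorname{diag}(q)-qq^\top).$$

Steps 1–4 show that $N_{n|x}-N_n(x)q=O(\sqrt{n\log\log n})$ a.s. They also show that this vector, divided by $\sqrt n$, has a centred normal limit with covariance
$$p(\operatorname{diag}(q)-qq^\top)+2p^2D_xVD_x^\top .$$
Both claims follow, since $N_n(x)/n\to p$ a.s. $\square$
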